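\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{asm}[thm]{Assumption}
\newtheorem{fact}[thm]{Fact}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{rmks}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\hf}{\mathfrak{h}_{\rm fin}}
\newcommand{\Cq}{C_0^{\rm q}}
\newcommand{\an}{\mathsf{a}}
\newcommand{\nn}{\mathsf{n}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\id}{{\rm id}}
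\newcommand{\ev}{{\rm ev}}
\newcommand{\res}{{\rm res}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\Th}{{\rm Th}}
\newcommand{\Ad}{{\rm Ad}}

\begin{document}
\title{$LT$-equivariant Descent and the Baum--Connes Assembly Map}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $LT$ denote the loop group of the circle $T$. For the Dirac operator on an infinite-dimensional proper $LT$-space, Takata wrote down two Kasparov modules whose product should be its image under an assembly map. The function algebra, the cut-off function and the descent homomorphism remained virtual. We construct all of them, and we allow coefficients.

If $LT$ acts on a $C^*$-algebra $B$ continuously for a Sobolev norm of negative order, we construct a crossed product $LT\ltimes_\tau B$ with the universal property for the positive energy condition, and we prove a Connes--Thom isomorphism for it. We obtain a descent functor and an assembly map on the whole equivariant $KK$-group. They recover Takata's classes and the analytic index, and for the space $L\mathfrak{t}^*$ the assembly map is an isomorphism. We determine exactly the Hilbert norms for which these statements hold. We also show that the function algebra must be noncommutative, and that descent exists for every Sobolev order once the energy condition is dropped.
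\end{abstract}

\tableofcontents

\section{Introduction}

Our goal is to carry out Kasparov's equivariant index theory (\cite{Kas88}, \cite{Kas16}) for the loop group of the circle, a group without Haar measure. We keep the setting of Takata \cite{T2}.

\begin{asm}\label{setting}
We write $LT=C^\infty(S^1,T)$ as $T\times\Pi_T\times\Omega T_0$, where $\Pi_T=\mathbb{Z}$ and $\Omega T_0$ is the space of smooth real functions of mean zero. For a fixed integer $k\neq0$, the cocycle $\tau$ is the product of $t_2^{kn_1}$ on $T\times\Pi_T$ and $\exp(i\int l_1\,dl_2)$ on $\Omega T_0$. It defines a central extension $LT^\tau$.

Let $\M$ be an $LT$-manifold with a proper equivariant map to $L\mathfrak{t}^*$. Then $\M=\widetilde{M}\times\Omega T_0$, where $T\times\Pi_T$ acts properly and cocompactly on a finite-dimensional manifold $\widetilde{M}$ (\cite[Section 4.1]{T2}). Whenever the Dirac operator is mentioned, $\M$ also carries an equivariant graded spinor bundle and a $\tau$-twisted equivariant line bundle.
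\end{asm}

For a unimodular locally compact group $\Gamma$, the assembly map is $\mu^\Gamma(y)=[c]\otimes j^\Gamma(y)$. The descent homomorphism, and the Mishchenko line bundle of a cut-off function $c$, are
\begin{equation}\label{Kasparov}
j^\Gamma(E,F)=\bigl(E\otimes_B(\Gamma\ltimes B),\,F\otimes1\bigr),\qquad
[c]=\int_\Gamma c^{1/2}u_gc^{1/2}\,dg,
\end{equation}
where the $u_g$ are the canonical unitaries. In \cite{T1}, Takata defined a Hilbert space $\mathcal{H}$ of spinors on $\M$, a Dirac operator $\mathcal{D}$ and a twisted group algebra of $LT$. He then proved the following.

\begin{thm}[\cite{T2}]\label{Takata}
For $x=(\mathcal{H},\mathcal{D})$, one can write down a $C^*$-algebra ``$LT\ltimes C_0(\M)$'', a class ``$j^{LT}_\tau(x)$'' in $KK(LT\ltimes C_0(\M),LT\ltimes_\tau\C)$ and a $K$-theory class $[c]$, such that $[c]\otimes j^{LT}_\tau(x)$ is the analytic index of $x$.
\end{thm}

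This is a statement about one cycle. The algebra $C_0(\M)$, the group containing $x$, the function $c$ and the map $j^{LT}_\tau$ are not constructed there. The sequel \cite{T3} introduces $LT$-equivariant $KK$-theory and assembles certain classes over the Higson--Kasparov--Trout algebra, but leaves crossed products and descent open. In \cite{T4} these are defined for equivariant fields over $\M$, by means of fixed-point algebras, and this gives a topological assembly map. The index theory of \cite{Loi} and \cite{LS} covers non-abelian groups by passing to a locally compact subgroup of the loop group. Here we construct analytic crossed products and descent for $LT$ itself.

\begin{dfn}\label{tame}
Put $e_n=\cos(n\theta)/\sqrt{n\pi}$ and $ie_n=-\sin(n\theta)/\sqrt{n\pi}$. This makes $\Omega T_0$ a complex vector space, with Sobolev norms $\|\sum z_ne_n\|_s^2=\sum n^{2s-1}|z_n|^2$. An {\bf $LT$-algebra} is a separable $C^*$-algebra with an $LT$-action which is continuous for some Sobolev norm. A continuous real Hilbert norm on $\Omega T_0$ is {\bf small} if
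\begin{equation}\label{small}
\sum_n\bigl(\|e_n\|^2+\|ie_n\|^2\bigr)<\infty .
\end{equation}
Thus $\|\cdot\|_s$ is small exactly when $s<0$. An $LT$-algebra is {\bf tame} if its action is continuous for some small norm. Tame cycles are defined similarly in Section 4.
\end{dfn}

\begin{thm}[Main result]\label{main}
Let $A$ and $B$ be tame $LT$-algebras.
\begin{enumerate}
\item[$(1)$] There is a separable $C^*$-algebra $LT\ltimes_\tau B$ whose representations are precisely the covariant representations of $B$ in which $LT^\tau$ acts by the dual of a positive energy representation. For $B=\C$ it is Takata's twisted group algebra. It is $KK$-equivalent to $(T\times\Pi_T)\ltimes_\tau B$.
\item[$(2)$] There is an $LT$-algebra $\Cq(\M)$ acting on $\mathcal{H}$, for which $(\mathcal{H},\mathcal{D})$ defines a class $x\in KK^\tau_{LT}(\Cq(\M),\C)$. It has a crossed product $LT\ltimes\Cq(\M)$, and it contains a cut-off element $c$. Formula \eqref{Kasparov}, read as a limit of finite-dimensional integrals, defines a projection $[c]$ in the crossed product.
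\item[$(3)$] There are unique homomorphisms
\begin{align*}
j^{LT}&:KK_{LT}(A,B)\to KK(LT\ltimes_\tau A,LT\ltimes_\tau B),\\
j^{LT}_\tau&:KK^\tau_{LT}(\Cq(\M),B)\to KK(LT\ltimes\Cq(\M),LT\ltimes_\tau B)
\end{align*}
which respect Kasparov products and are given by \eqref{Kasparov} on tame cycles. The classes $j^{LT}_\tau(x)$ and $[c]$ are those of Theorem \ref{Takata}.
\item[$(4)$] Put $\mu^{LT}_\tau(y)=[c]\otimes j^{LT}_\tau(y)$. For $B=\C$, every invariant, properly supported tame cycle $y$ has an analytic index, and this index equals $\mu^{LT}_\tau(y)$. Every class has such a representative.
\item[$(5)$] For $\M=L\mathfrak{t}^*$, the assembly map is an isomorphism in both degrees:
$$\mu^{LT}_\tau:KK^\tau_{LT,*}(\Cq(L\mathfrak{t}^*),B)\xrightarrow{\ \cong\ }K_*(LT\ltimes_\tau B).$$
\end{enumerate}
\end{thm}

The algebra $\Cq(\M)$ consists of ordinary functions along $\widetilde M$ and along any prescribed finite number of Fourier modes. It is quantized along the remaining modes. One would like to remove both the tameness and the quantization. The next theorem shows that neither can be removed, and what remains true without tameness.

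\begin{thm}\label{optimal}
$(1)$ For every continuous Hilbert norm on $\Omega T_0$ which is not small, there is an $LT$-algebra $B$, continuous for that norm and $KK_{LT}$-equivalent to $\C$, which has no nonzero covariant representation of the kind in Theorem \ref{main} $(1)$. Its crossed product would be zero, so that $(1)$, $(3)$ and $(5)$ fail. In particular, Theorem \ref{main} holds for all $\|\cdot\|_s$-continuous coefficients if and only if $s<0$.

$(2)$ Let $A$ be an $LT$-invariant $C^*$-algebra of operators on $\mathcal{H}$ such that $a(1+\mathcal{D}^2)^{-1}$ is compact for all $a\in A$. Then the center of $A$ is zero.

$(3)$ For every $m$, there is a crossed product functor on all $\|\cdot\|_m$-continuous $LT$-algebras, in which the group algebra of $\Omega T_0$ is the suspended Higson--Kasparov--Trout algebra of a dual space. It is $KK$-equivalent to the crossed product by $T\times\Pi_T$. It admits a descent homomorphism which respects products and is given by \eqref{Kasparov} on every $\|\cdot\|_m$-continuous cycle.
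\end{thm}

\begin{rmk}
The main new ingredient is Theorem \ref{Thom}, an infinite-dimensional form of the Connes--Thom isomorphism (\cite{Con}, \cite{FS}) and of the invariance of $K$-theory under Rieffel deformation (\cite{Rie}). Several tools have known models. Kasprzak \cite{Kpz} described Rieffel deformations by invariance conditions. Gaussian smoothing maps for them appear in \cite{KNW} and \cite{BNS}, and Lemma \ref{correspondence} is a version of Werner's correspondence theorem \cite{Wer}. The notion of a crossed product for a prescribed class of representations is due to Grundling and Neeb \cite{GN}. The Bott--Dirac operator and the rescaling of actions come from \cite{HKT} and \cite{HK}, and the proof of Theorem \ref{optimal} $(1)$ follows the idea of Sudakov's theorem \cite{Sud}. We do not treat loop groups of non-abelian groups.
\end{rmk}

Section 2 fixes the equivariant $KK$-groups and recalls Fock spaces. In Section 3 we deform $C^*$-algebras along a Hilbert space and prove the Thom isomorphism. In Section 4 we apply this to $LT$ and prove Theorem \ref{main}. Section 5 proves Theorem \ref{optimal}.

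\begin{rmks}
$(1)$ Coefficient algebras are trivially graded, and their representations on Hilbert spaces are nondegenerate. Tensor products of graded spaces are graded. Inner products are linear in the second variable. We write $\overline{XY}$ for the closed linear span of products.

$(2)$ As in \cite[Section 2.3]{T2}, for locally compact $\Gamma$ the algebra $\Gamma\ltimes_\tau B$ is the summand of $\Gamma^\tau\ltimes B$ formed by the functions at level $1$. Its representations are the covariant representations at level $-1$. This explains the word ``dual'' in Theorem \ref{main}.
\end{rmks}

\section{Preliminaries}

\subsection{$LT$-equivariant Kasparov modules}

Fix an integer $N\geq0$, the number of Fourier modes which will not be quantized. Let $\C^N$ be the span of $e_1,\dots,e_N$, and let $U\subseteq\Omega T_0$ consist of the sums $\sum_{n>N}z_ne_n$. Then
$$LT=H\times U,\qquad H:=T\times\Pi_T\times\C^N,\qquad\tau=\tau_H\tau_U.$$
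Let $U_s$ be the completion of $U$ for $\|\cdot\|_s$, and put $LT_s=H\times U_s$. For the inner product of $U_{1/2}$ we have $\tau_U(z,z')=e^{-i\,{\rm Im}\ip{z}{z'}}$.

A level one representation of $LT^\tau$ has {\bf positive energy} if its restriction to $U$ is a multiple of the Fock representation $W^+$ of $U_{1/2}$, recalled below (compare \cite[Section 9.5]{PS}). By the Stone--von Neumann theorem, this does not depend on $N$. The group $H^\tau$ has $|k|$ irreducible representations $\mathcal{V}_j$ at level one, and $H\ltimes_\tau\C=\bigoplus_j\K(\mathcal{V}_j^*)$.

Sobolev completions are used in a similar way in \cite{T4}.

\begin{dfn}
Let $A$ and $B$ be $LT$-algebras, and let $p,q\in\mathbb{Z}$. A cycle for $KK^{p,q}_{LT}(A,B)$ is a Kasparov $A$-$B$-module $(E,F)$ with a compatible continuous projective action of some $LT_m$, with cocycle $\tau_H^p\tau_U^q$. We require that $g\mapsto g(F)$ is norm continuous and that $(g(F)-F)a$ is compact for all $a\in A$. Homotopies may increase $m$. We put $KK_{LT}=KK_{LT}^{0,0}$ and $KK^\tau_{LT}=KK^{1,1}_{LT}$.
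\end{dfn}

\begin{lem}
These groups have an associative Kasparov product. It adds the pairs $(p,q)$ and commutes with restriction to $H$.
\end{lem}
\begin{proof}
In \cite[Theorems 2.11 and 2.14]{Kas88}, local compactness enters only through the technical theorem \cite[Theorem 1.4]{Kas88}. Its proof exhausts the group by open sets $O_j$ with compact closure. Approximate units are chosen almost invariant on $\overline{O_j}$, and the resulting series converge uniformly on each $\overline{O_j}$.

For data continuous on $LT_m$, take $O_j=H_j\times\{\|u\|_{m+1}<j\}$, where the $H_j$ form such an exhaustion of $H$. These sets are relatively compact in $LT_m$, and they form an open cover of $LT_{m+1}$. The same proofs therefore give $LT_{m+1}$-equivariant products and homotopies.
\end{proof}

\subsection{Fock spaces and the Gaussian measure}\label{Fock}

In this subsection and in Section 3, $\h$ is any complex Hilbert space with an orthonormal basis $(e_n)$, and $\hf$ is the algebraic span of the basis. Moreover, $V$ is the completion of $\hf$ for a real Hilbert norm satisfying \eqref{small}.

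Let $\F$ be the symmetric Fock space, with vacuum $\xi_0$, vacuum projection $P$ and annihilation operators $\an_n$. Put
$$W^+(z)=\exp\sum_n(z_n\an_n^*-\bar z_n\an_n),\qquad W^-(z)=W^+(\bar z).$$
We write $\F^\pm$ for $\F$ with the projective representation $W^\pm$, whose cocycle is $e^{\mp i\,{\rm Im}\ip{z}{z'}}$. The two are dual to each other, and conjugating $\h$ exchanges them. We use the following standard properties.

\begin{itemize}
\item[(F1)] $W^\pm(\hf)$ acts irreducibly, and $\ip{\xi_0}{W^\pm(z)\xi_0}=e^{-|z|^2/2}$.
\item[(F2)] The vectors $e^{|z|^2/2}W^+(z)\xi_0$, $z\in\hf$, are total and depend holomorphically on $z$. Hence a bounded sesquilinear form on $\F$, with values in a Banach space, is determined by its diagonal values on these vectors.
\item[(F3)] Let $\nu=\prod_n\pi^{-1}e^{-|\omega_n|^2}d^2\omega_n$ on $\C^{\mathbb{N}}$. Then $\F^-\otimes\F^+=L^2(\nu)$, with $\xi_0\otimes\xi_0=1$ and
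$$W^+(z)\zeta(\omega)=e^{\ip{\omega}{z}-|z|^2/2}\zeta(\omega-z),\qquad
W^-(z)\zeta(\omega)=e^{\ip{z}{\omega}-|z|^2/2}\zeta(\omega-z).$$
So conjugation by either $W^\pm(z)$ turns multiplication by $f(\omega)$ into multiplication by $f(\omega-z)$. The operators $W^+(z)W^-(-z)=e^{2i\,{\rm Im}\ip{\omega}{z}}$ generate $L^\infty(\nu)$. By (F1), an $\hf$-invariant element of $L^\infty(\nu)$ is constant.
\end{itemize}

By \eqref{small}, the series $\sum\omega_ne_n$ converges in $V$ almost everywhere and in mean square. We denote its sum by $\omega$ as well. If $\alpha$ is a strongly continuous isometric action of $V$ on a Banach space $Z$, we put $\nu*a=\int\alpha_\omega(a)\,d\nu$, and likewise for other measures on $V$.

\begin{lem}\label{density}
Let $\nu'$ be the law of $\sum g_jv_j$, where the $g_j$ are independent standard real Gaussian variables and $\sum\|v_j\|_V^2<\infty$. Then $\nu'*Z$ is dense in $Z$.
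\end{lem}
\begin{proof}
Split the series, so that $\nu'=\nu_{\leq n}*\nu_{>n}$. The Fourier transform of the Gaussian density $\varphi$ on $\R^n$ has no zeros. By Wiener's theorem $\varphi*L^1(\R^n)$ is dense in $L^1(\R^n)$, so $\nu_{\leq n}*Z$ is dense in $Z$. Hence $\nu_{>n}*a$ lies in the closure of $\nu'*Z$ for every $a$. Finally $\nu_{>n}*a\to a$, because the tails of the series tend to zero in probability.
\end{proof}

\section{Deformation along a Hilbert space}

The finite-dimensional case serves as a model. There, a crossed product twisted by a nondegenerate cocycle is the tensor product of the compact operators with a Rieffel deformation. We describe the second factor in a way which does not mention the Lebesgue measure.

\subsection{The algebras $A^\pm$}

Let $A$ be a $C^*$-algebra, not necessarily separable, with a continuous action $\alpha$ of $V$. An adjointable operator $Y$ on the Hilbert module $\F\otimes A$ has {\bf coefficients} $\ip{\xi}{Y\eta}\in M(A)$, for $\xi,\eta\in\F$. We put $\ve(Y)=\ip{\xi_0}{Y\xi_0}$, and we let $\alpha$ act on coefficients.

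Let $\MM(A)$ be the $C^*$-algebra of those $Y$ for which $Y(\kappa\otimes1)$ and $(\kappa\otimes1)Y$ lie in $\K(\F)\otimes A$ for all compact $\kappa$. Its elements multiply as matrices over $A$, with norm convergent sums. Applying a homomorphism $A\to B$ to the coefficients gives a homomorphism $\MM(A)\to\MM(B)$.

\begin{dfn}\label{deformation}
$A^\pm$ is the set of adjointable operators $Y$ on $\F^\pm\otimes A$ such that
\begin{itemize}
\item[(i)] $v\mapsto\alpha_v(Y)$ is norm continuous on $V$,
\item[(ii)] $\alpha_z(Y)=W^\pm(z)YW^\pm(z)^*$ for all $z\in\hf$, and
\item[(iii)] $\ve(Y)\in A$.
\end{itemize}
For a closed invariant subspace $Z\subseteq A$, put $Z^\pm=\{Y\in A^\pm\mid\ve(Y)\in Z\}$.
\end{dfn}

For $a\in A$, let $\pi(a)$ be multiplication by $\alpha_{-\omega}(a)$ on $L^2(\nu)\otimes A$. It satisfies (i), and by (F3) it satisfies (ii) for both signs. For $\zeta\in L^2(\nu)$, the function $\zeta(\omega)\alpha_{-\omega}(a)$ is Bochner square integrable. Hence
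\begin{equation}\label{picompact}
\pi(A)\bigl(\K(L^2(\nu))\otimes1\bigr)\subseteq\K(L^2(\nu))\otimes A .
\end{equation}
Compressing $\pi(a)$ by the vacuum of $\F^\mp$, we get a Toeplitz operator $Q^\pm(a)\in A^\pm\cap\MM(A)$. The maps $Q^\pm$ are equivariant contractions.

\begin{lem}\label{correspondence}
We have $\ve Q^\pm(a)=\nu*a$ and $Q^\pm\ve(Y)=\nu*Y$. Moreover $Z^\pm=\overline{Q^\pm(Z)}$, and all coefficients of elements of $Z^\pm$ lie in $Z$. In particular $A^\pm$ is a $C^*$-subalgebra of $\MM(A)$, and it is separable if $A$ is.
\end{lem}
\begin{proof}
The first formula holds because $\nu$ is symmetric. By (ii) and (F2), $\ve$ is injective on $A^\pm$. Both $Q^\pm\ve(Y)$ and $\nu*Y$ are mapped by $\ve$ to $\nu*\ve(Y)$, so they are equal. It follows that $\nu*Z^\pm\subseteq Q^\pm(Z)\subseteq Z^\pm$, and Lemma \ref{density} gives $Z^\pm=\overline{Q^\pm(Z)}$.

The coefficients of $Q^\pm(a)$ have the form $\int f(\omega)\alpha_{-\omega}(a)\,d\nu$ with $f\in L^1(\nu)$, so they lie in $Z$ if $a$ does. Finally, $A^\pm\subseteq\MM(A)$ shows that (iii) is preserved by products. Conditions (i) and (ii) obviously are.
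\end{proof}

Thus $A\mapsto A^\pm$ is a functor which preserves surjections, and $A^\pm=1\otimes A$ for a trivial action. If $(a_j)$ is a countable approximate unit, then $Q^\pm(a_j)\to1$ strongly by dominated convergence. So for separable $A$, the algebra $A^\pm$ acts nondegenerately on $\F^\pm\otimes A$.

From now on, $\K$ without an argument means $\K(\F^-)$. The next lemma also holds with the signs exchanged.

\begin{lem}\label{duality}
$(1)$ $\pi$ is an isomorphism from $A$ onto $(A^+)^-$.

$(2)$ For closed invariant subspaces $Z,Z_1,Z_2\subseteq A$,
$$\overline{\pi(Z)\K}=\overline{\K\pi(Z)}=\K\otimes Z^+,\qquad\overline{Z_1^+Z_2^+}=(\overline{Z_1Z_2})^+.$$
\end{lem}
\begin{proof}
$(1)$ We let $(A^+)^-$ act on $\F^-\otimes\F^+\otimes A$. On both $Q^-Q^+(a)$ and $\pi(\nu*a)$, conjugation by $W^-(z)\otimes W^+(z')$ agrees with $\alpha_{z+z'}$. Both have the vacuum coefficient $\nu*\nu*a$. By (F2) they are equal. The former operators are dense in $(A^+)^-$, and the latter are dense in $\pi(A)$. Clearly $\pi$ is injective.

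$(2)$ By $(1)$, $\pi(A)\subseteq\MM(A^+)$. For $a\in Z$, the $\F^-$-coefficients of $\pi(a)$ are mapped into $Z$ by $\ve$. Hence $X:=\overline{\pi(Z)\K}$ is contained in $\K\otimes Z^+$. By covariance, $X$ is stable under left multiplication by $W^-(\hf)$. By (F1) and Kaplansky's density theorem, every $\kappa\in\K$ is the strong limit of a bounded net in the span of $W^-(\hf)$. Such a net converges in norm when multiplied by an element of $\K\otimes Z^+$. So $X$ is a $\K$-bimodule. It contains $P\pi(a)P=P\otimes Q^+(a)$, and therefore $X=\K\otimes Z^+$. Taking adjoints gives the other equality. Finally,
$$\K\otimes\overline{Z_1^+Z_2^+}=\overline{\pi(Z_1)\K\pi(Z_2)\K}=\overline{\pi(Z_1)\pi(Z_2)\K}=\K\otimes(\overline{Z_1Z_2})^+.$$
\end{proof}

\subsection{The universal property}

By Lemma \ref{duality}, $(\pi,W^-)$ is a covariant pair of multipliers of $\K\otimes A^+=\overline{\pi(A)\K}$. The following shows that this algebra is a crossed product.

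\begin{pro}\label{universal}
Let $A$ be separable. Restriction to $(\pi,W^-)$ is a bijection from the representations of $\K\otimes A^+$ to the covariant pairs $(\rho,u)$ in which $u$ is a multiple of $W^-$.
\end{pro}
\begin{proof}
Injectivity holds because $u$ determines the representation of $\K$. For surjectivity, let $\rho$ act on $\F^-\otimes K$, with $u=W^-\otimes1$. Passing to cyclic subrepresentations, we may assume that $K$ is separable.

Applying $\rho$ to coefficients, we get a representation $\Phi$ of $A^+$ on $\F^+\otimes\F^-\otimes K=L^2(\nu)\otimes K$. By (ii) and the covariance of $\rho$,
$$\Phi(\alpha_zY)=W^+(z)\Phi(Y)W^+(z)^*=W^-(z)\Phi(Y)W^-(z)^*\qquad(z\in\hf).$$
By (F3), $\Phi(A^+)$ commutes with $L^\infty(\nu)$. Since $A^+$ is separable, $\Phi$ is a direct integral of representations $\Phi_\omega$ on $K$. For each $z$ we have $\Phi_\omega\circ\alpha_z=\Phi_{\omega-z}$ almost everywhere. So the measurable family $\Phi_\omega\circ\alpha_\omega$ is invariant under $\hf$. By (F3) it is almost everywhere equal to a single representation $\rho_0$ of $A^+$.

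Now take the vacuum coefficient of $\Phi(Y)$ in $L^2(\nu)$. We find
$$\ip{\xi_0}{\rho(\ve(Y))\xi_0}=\int\rho_0(\alpha_{-\omega}Y)\,d\nu=\rho_0(Q^+\ve(Y)).$$
Since $\ve(A^+)\supseteq\nu*A$ is dense, $\rho(a)$ and $(\id\otimes\rho_0)\pi(a)$ have the same vacuum coefficient for all $a\in A$. Both are covariant for $W^-$, so they coincide by (F2). Thus $\id\otimes\rho_0$ is the required representation.
\end{proof}

\subsection{Deformation of Kasparov modules}

In the rest of this section, $\Gamma$ is a second countable locally compact group, and $A$ and $B$ are separable $\Gamma\times V$-algebras. By Lemma \ref{correspondence}, $\Gamma$ acts continuously on $A^+$ and $B^+$. For an equivariant Kasparov module we require, as before, that $g\mapsto g(F)$ is norm continuous on $\Gamma\times V$. An operator is {\bf locally compact} if its products with the algebra acting on the left, in either order, are compact.

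\begin{pro}\label{cycles}
Let $y=(E,F)$ be a $\Gamma\times V$-equivariant Kasparov $A$-$B$-module. Then $y^+:=(E^+,Q^+(F))$ is a $\Gamma$-equivariant Kasparov $A^+$-$B^+$-module. There is an isomorphism
$$E\otimes_B(\K\otimes B^+)\cong\K\otimes E^+$$
which carries the pair $(a\otimes1,\,z\otimes W^-(z))$ to the pair $(\pi(a),W^-(z))$ defining the left action of $\K\otimes A^+$. It carries $F\otimes1$ to a locally compact perturbation of $1\otimes Q^+(F)$.
\end{pro}
\begin{proof}
Let $\phi$ be the left action of $A$. Let $D$ be the $C^*$-algebra of adjointable operators on $E\oplus B$ with norm continuous $V$-orbit. It contains $F$, and it contains $B$, $E=\K(B,E)$, $\K(E)$ and $\phi(A)$ as closed invariant subspaces. This gives a meaning to $E^+$ and $Q^+(F)$ in $D^+$. By Lemma \ref{duality}, $E^+$ is a Hilbert $B^+$-module with $\K(E^+)=\K(E)^+$. It is separable, and $\phi(A)^+$ and $Q^+(F)$ act on it.

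The coefficients of $Q^+(F)-1\otimes F$ are integrals of operators $v(F)-F$, so they are locally compact. Write $\equiv$ for equality in $\MM(D)$ modulo matrices over $\K(E)$. For $Y\in\phi(A)^+$, matrix multiplication gives
$$Q^+(F)Y\equiv(1\otimes F)Y\equiv Y(1\otimes F)\equiv YQ^+(F).$$
Hence $[Q^+(F),Y]$ and $(Q^+(F)^2-1)Y$ are $\equiv0$. So are $Q^+(F-F^*)Y$ and $Q^+(g(F)-F)Y$ for $g\in\Gamma$. These four operators lie in $D^+$, hence in $\K(E)^+$. The map $g\mapsto Q^+(g(F))$ is norm continuous. Thus $y^+$ is an equivariant Kasparov module.

The map $e\otimes b\mapsto\pi(e)b$ is isometric, and it is onto $\K\otimes E^+$ by Lemma \ref{duality}. It transforms the covariant pair as stated, and it turns $F\otimes1$ into $\pi(F)$. The difference $\pi(F)-1\otimes Q^+(F)$ lies in $\MM(D^+)$, and its coefficients with respect to $\F^-\otimes\F^+$ are locally compact. As above, its products with $\K\otimes\phi(A)^+$ lie in $\K\otimes\K(E)^+$.
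\end{proof}

\subsection{The Thom isomorphism}

Choose numbers $\lambda_n\geq1$ with $\lambda_n\to\infty$ and $\sum\lambda_n^2(\|e_n\|_V^2+\|ie_n\|_V^2)<\infty$. Let $S$ be the exterior Fock space of $\h$, with annihilation operators $\gamma_n$. On $\F\otimes S$, put
$$\partial=\sum_n\lambda_n(\an_n^*\gamma_n+\an_n\gamma_n^*),\qquad\text{so that}\qquad
\partial^2=\sum_n\lambda_n^2(\an_n^*\an_n+\gamma_n^*\gamma_n).$$
The monomials are eigenvectors of $\partial^2$, and $\partial$ is essentially self-adjoint on their span. It has compact resolvent, and its kernel is spanned by the vacuum, which is even. Put $\Lambda=(1+\partial^2)^{1/2}$ and $F_\partial=\partial\Lambda^{-1}$.

The next lemma is the key estimate. We do not show that the commutator with $\partial$ is bounded; we control it by the fermion number.

\begin{lem}\label{commutator}
For every $Y\in A^\pm$, the commutator $[F_\partial,Y]$ belongs to $\K(\F\otimes S)\otimes A$.
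\end{lem}
\begin{proof}
We treat $A^+$. Put $\lambda\omega=\sum\lambda_n\omega_ne_n\in V$. By Lemma \ref{density}, we may assume that $Y=\int\alpha_{\lambda\omega}(Y_0)\,d\nu$ with $Y_0\in A^+$ and $\|Y_0\|\leq1$. Put
$$y_n=\int\bar\omega_n\,\alpha_{\lambda\omega}(Y_0)\,d\nu,\qquad y_n'=\int\omega_n\,\alpha_{\lambda\omega}(Y_0)\,d\nu .$$
Represent $A$ faithfully on a Hilbert space $K$. Bessel's inequality gives $\sum y_ny_n^*\leq1$ and $\sum y_n'^*y_n'\leq1$. Below, $\varphi$ and $\psi$ are finite sums of monomials tensored with vectors of $K$.

For $z\in\C$, a change of variables in the Gaussian integral gives
$$\alpha_{ze_n}(Y)=Y+\lambda_n^{-1}(zy_n+\bar zy_n')+O(|z|^2).$$
Comparing with (ii), we obtain $\lambda_n[\an_n^*,Y]=y_n$ and $\lambda_n[\an_n,Y]=-y_n'$ as forms in $(\varphi,\psi)$. Hence
$$[\partial,Y]=\sum_ny_n\gamma_n-\Bigl(\sum_ny_n'^*\gamma_n\Bigr)^*$$
as forms. Let $\nn=\sum\gamma_n^*\gamma_n$. Since the row $(y_n)$ is a contraction, $\|\sum y_n\gamma_n\psi\|\leq\|\nn^{1/2}\psi\|$. The same holds with $y_n'^*$. Both operators lower $\nn$ by one. Decomposing $\varphi$ and $\psi$ into eigenvectors of $\nn$ and using the Cauchy--Schwarz inequality, we get
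\begin{equation}\label{form}
|\ip{\varphi}{[\partial,Y]\psi}|\leq2\,\|(\nn+1)^{1/4}\varphi\|\,\|(\nn+1)^{1/4}\psi\| .
\end{equation}

On each eigenspace of $\Lambda$, let $h(\Lambda)$ be the largest eigenvalue of $(\nn+1)^{1/2}$. For every $l$ we have $\nn\leq l+\Lambda^2/\inf_{n>l}\lambda_n^2$. Hence $C:=(h(\Lambda)/\Lambda)^{1/2}$ is a compact operator on $\F\otimes S$. With $R_t=(\partial+i\sqrt{1+t^2})^{-1}$,
$$F_\partial\psi=\frac1\pi\int_0^\infty(R_t+R_t^*)\psi\,dt,\qquad
\int_0^\infty\|h(\Lambda)^{1/2}R_t\psi\|^2dt=\frac\pi2\|C\psi\|^2,$$
and the second formula also holds for $R_t^*$. The resolvents preserve the span of the monomials, and $[R_t,Y]=-R_t[\partial,Y]R_t$ as forms. So \eqref{form} and the Cauchy--Schwarz inequality in $t$ give
$$|\ip{\varphi}{[F_\partial,Y]\psi}|\leq2\,\|C\varphi\|\,\|C\psi\| .$$
Therefore $[F_\partial,Y]$ is the norm limit of its compressions by the finite rank spectral projections of $\Lambda$. These compressions are finite matrices over $A$.
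\end{proof}

Since $A^\pm\subseteq\MM(A)$, we obtain {\bf Thom classes}
$$d_A^\pm=[(\F^\pm\otimes S\otimes A,\,F_\partial)]\in KK_\Gamma(A^\pm,A).$$

We need two more pieces of notation. Let $\N=(\F^-\otimes S)\otimes(\F^+\otimes S)=L^2(\nu)\otimes S\otimes S$. Let $\partial_1$ and $\partial_2$ be the two copies of $\partial$ on it, and let $F_\N$ be the bounded transform of $\partial_1+\partial_2$. Its index is $1$. Apply Lemma \ref{commutator} to $\bar\h\oplus\h$ and the action $\alpha_{v+v'}$ of $V\oplus V$. It gives
\begin{equation}\label{double}
[F_\N,\pi(a)]\in\K(\N)\otimes A\qquad(a\in A).
\end{equation}

For $0\leq t\leq1$, let $A_t$ be $A$ with the $V$-action $\alpha_{tv}$ and the given $\Gamma$-action. Let $\widetilde{A}=C([0,1],A)$, with the action for which every evaluation $\ev_t:\widetilde{A}\to A_t$ is equivariant.

\begin{thm}\label{Thom}
The class $d_A^+$ is a $KK_\Gamma$-equivalence. For every $y$ as in Proposition \ref{cycles}, we have $y^+\otimes d_B^+=d_A^+\otimes y$ in $KK_\Gamma(A^+,B)$.
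\end{thm}
\begin{proof}
\underline{The product $d^-_{A^+}\otimes d_A^+$:} We identify $(A^+)^-$ with $A$, and claim that this product is $(\N\otimes A,\pi,F_\N)$. This is a Kasparov module by \eqref{picompact} and \eqref{double}. Since $\partial_1$ and $\partial_2$ anticommute, the graded commutator
$$[F_{\partial_1},F_\N]=2\partial_1^2(1+\partial_1^2)^{-1/2}(1+\partial_1^2+\partial_2^2)^{-1/2}$$
is positive. Let $\xi\in\F^-\otimes S$ be a monomial with $\partial_1^2\xi=r\xi$, and put $T_\xi\psi=\xi\otimes\psi$. Then
$$F_\N T_\xi=\bigl(T_{\partial_1\xi}+(-1)^{\deg\xi}T_\xi\partial_2\bigr)(1+r+\partial_2^2)^{-1/2}$$
differs from $(-1)^{\deg\xi}T_\xi F_{\partial_2}$ by a compact operator of Hilbert spaces. By Lemma \ref{commutator}, the operator $F_\N T_\xi Y-(-1)^{\deg\xi}T_\xi YF_{\partial_2}$ is then $A$-compact for all $Y\in A^+$. This is the connection condition, and the claim follows.

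\underline{Invertibility:} Apply \eqref{picompact} and \eqref{double} to the constant functions in $\widetilde{A}$. We see that the representations $\alpha_{-t\omega}(a)$ form a homotopy of Kasparov modules. At $t=0$ the class is $\ind(F_\N)\cdot1_A=1_A$. Thus $d^-_{A^+}$ has the right inverse $d_A^+$. The same result for the algebra $A^+$, with the signs exchanged, shows that $d^-_{A^+}$ has a left inverse. So both classes are invertible.

\underline{Naturality:} Rescaling the action on $E$ gives cycles $y_t$ for $(A_t,B_t)$ and a cycle $\widetilde{y}$ for $(\widetilde{A},\widetilde{B})$. The class
$$\sigma_A:=[\ev_t^+]\otimes d^+_{A_t}=d^+_{\widetilde{A}}\otimes[\ev_t]\in KK_\Gamma(\widetilde{A}^+,A)$$
is invertible and independent of $t$. Deformation preserves surjections, so $[\ev_t^+]\otimes y_t^+=\widetilde{y}^+\otimes[\ev_t^+]$. Hence
$$(d^+_{A_t})^{-1}\otimes y_t^+\otimes d^+_{B_t}=\sigma_A^{-1}\otimes\widetilde{y}^+\otimes\sigma_B$$
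is independent of $t$. At $t=0$ the actions of $V$ are trivial, the Thom classes are $1$, and this class is $y$.
\end{proof}

\section{The case of $LT$}

\subsection{Restriction to the finite-dimensional part}

We first compute the domain of the descent homomorphism. Tameness is not needed for this.

\begin{pro}\label{restriction}
For all $LT$-algebras $A$ and $B$, all $p$, and $q\in\{0,1\}$, the restriction map $\res:KK^{p,q}_{LT}(A,B)\to KK_H^{p\tau}(A,B)$ is bijective.
\end{pro}
\begin{proof}
\underline{Trivial actions:} Suppose that $q=0$ and that $U$ acts trivially on $A$ and $B$. Replacing the action $w_u$ of $U$ on a cycle by $w_{tu}$ is a homotopy to a cycle with trivial $U$-action. So $\res$ is bijective in this case.

\underline{General actions:} For $q=0$, it now suffices to show that $\ev_t:\widetilde{B}\to B_t$ is a $KK_{LT}$-equivalence for every $LT$-algebra $(B,\beta)$. Let $\beta$ be continuous on $LT_m$. We use Section 3 with $\h=U_{m+1}$, its normalized Fourier basis, $V=U_m$ and $\lambda_n=n^{1/4}$.

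Let $z\in U_{m+2}$ act on $\N$ by $W^-(z/2)\otimes W^+(z/2)$. The cocycles cancel, and multiplication operators are translated by $z$. This action changes $\partial_1+\partial_2$ by a Clifford multiplication of norm $O(\|z\|_{m+2})$. So it changes $F_\N$ by a compact operator which depends continuously on $z$. By the first step, $(\N,F_\N)$ represents $1\in KK_{LT}(\C,\C)$.

For $\theta\in[0,1]$, put $h(r)=(1-\theta)r+\theta t$. Let $f\in\widetilde{B}$ act on $\N\otimes\widetilde{B}$ as multiplication by
$$(\omega,r)\mapsto\beta_{(r-h(r))\omega}\bigl(f(h(r))\bigr).$$
This representation is equivariant, because $rz+(r-h)(\omega-z)=(r-h)\omega+hz$. Apply \eqref{picompact} and \eqref{double} to $C([0,1]^2,B)$, with the action $\beta_{(h(r)-r)v}$ at the point $(\theta,r)$. We see that these representations, together with $F_\N$, form a homotopy of equivariant cycles. At $\theta=0$ the class is $1_{\widetilde{B}}$. At $\theta=1$ it has the form $[\ev_t]\otimes\eta$ with $\eta\in KK_{LT}(B_t,\widetilde{B})$. Putting $r=t$ shows that $\eta\otimes[\ev_t]=1_{B_t}$.

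\underline{The case $q=1$:} Take $\h=U_{1/2}$ and $\lambda_n=\sqrt n$. Conjugation by $W^\pm(z)$ changes $\partial$ by an operator of norm $\|z\|_1$. So $(\F^\pm\otimes S,F_\partial)$ define classes $\delta^\pm\in KK^{0,\pm1}_{LT}(\C,\C)$, which restrict to $1$. By the first step they are inverse to each other. Multiplication by $\delta^-$ reduces $q=1$ to $q=0$.
\end{proof}

\subsection{The crossed product $LT\ltimes_\tau B$ and the homomorphism $j^{LT}$}

In the rest of Section 4, $\h=U_{1/2}$, and $V$ is the completion of $U$ for a small norm. Finitely many small norms are dominated by a single one. The operators $Q^+(b)$, and hence $B^+$, do not depend on the choice of the norm.

\begin{dfn}
For a tame $LT$-algebra $B$, put $LT\ltimes_\tau B:=H\ltimes_\tau(\K\otimes B^+)$.
\end{dfn}

By Proposition \ref{universal} and the universal property of crossed products by $H$, this algebra has the representations stated in Theorem \ref{main} $(1)$. We have
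$$LT\ltimes_\tau\C=\bigoplus_j\K\bigl((\mathcal{V}_j\otimes\F^+)^*\bigr),$$
which is the algebra of \cite{T2}. Moreover $LT\ltimes_\tau B=\overline{\pi(B)(LT\ltimes_\tau\C)}$. Together with the universal property, this shows that the algebra does not depend on $N$.

Kasparov's descent for $H^\tau$ has the summands (\cite[Section 2.3]{T2})
\begin{align*}
j^H&:KK_H(A,B)\to KK(H\ltimes_\tau A,H\ltimes_\tau B),\\
j^H_\tau&:KK^\tau_H(A,B)\to KK(H\ltimes A,H\ltimes_\tau B).
\end{align*}
Compose the Morita equivalence which removes $\K$ with $j^H(d_B^+)$. By Theorem \ref{Thom}, we get a $KK$-equivalence
$$\Th_B\in KK(LT\ltimes_\tau B,H\ltimes_\tau B).$$
The case $N=0$ completes the proof of Theorem \ref{main} $(1)$.

A cycle for $KK_{LT}(A,B)$ is called {\bf tame} if it is $H\times V$-equivariant for some small norm.

\begin{thm}\label{descent}
For tame $A$ and $B$, put $j^{LT}(y)=\Th_A\otimes j^H(\res\,y)\otimes\Th_B^{-1}$. These homomorphisms respect Kasparov products. For a tame cycle $(E,F)$, they are given by $(E\otimes_B(LT\ltimes_\tau B),F\otimes1)$, where the left action integrates the pair $(a\otimes1,g\otimes u_g)$. These two properties characterize $j^{LT}$.
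\end{thm}
\begin{proof}
Products are respected by $\res$ and $j^H$, hence by $j^{LT}$. By Proposition \ref{cycles}, the pair in the statement is a Kasparov module which is Morita equivalent to $j^H(y^+)$. By Theorem \ref{Thom}, $y^+=d_A^+\otimes\res\,y\otimes(d_B^+)^{-1}$. This proves the second property.

By Proposition \ref{restriction}, every class has the form
\begin{equation}\label{zigzag}
[\ev_1]^{-1}\otimes[\ev_0]\otimes y_0\otimes[\ev_0]^{-1}\otimes[\ev_1],
\end{equation}
where the evaluations are those of $\widetilde{A}$ and $\widetilde{B}$, and $U$ acts trivially on the cycle $y_0$. Identity maps, evaluations and $y_0$ are tame cycles. Uniqueness follows.
\end{proof}

\subsection{The function algebra, the class $x$ and the Mishchenko line bundle}

Put $X=\widetilde{M}\times\C^N$. Then $\M=X\times U$, and $H$ acts properly and cocompactly on $X$. In finite dimensions, the deformation of the function algebra of a complex vector space is the algebra of compact operators on its Fock space. This suggests the following definition.

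\begin{dfn}
Put $\Cq(\M):=C_0(X)\otimes\K(\F^+)$, where $U$ acts by $\Ad\,W^+$. Put
$$LT\ltimes\Cq(\M):=(H\ltimes C_0(X))\otimes\K(\F^+\otimes\F^-),$$
with the unitary multipliers $u_z=W^+(z)\otimes W^-(z)$ for $z\in U$.
\end{dfn}

In every untwisted covariant representation of $\Cq(\M)$, the Hilbert space is $\F^+\otimes K$ and $U$ acts by $W^+\otimes u'$, where $u'$ has the cocycle of $W^-$. The representations of $LT\ltimes\Cq(\M)$ are exactly those for which $u'$ is a multiple of $W^-$. So the energy condition is the same as for $LT\ltimes_\tau B$.

Proposition \ref{restriction} and Morita equivalence give an isomorphism
\begin{equation}\label{r}
r:KK^\tau_{LT}(\Cq(\M),B)\to KK^\tau_H(C_0(X),B).
\end{equation}

\begin{pro}\label{x}
The pair $(\mathcal{H},\mathcal{D})$ is an unbounded Kasparov module over $\Cq(\M)$, and $\mathcal{D}$ commutes with $LT^\tau$. Its class $x$ satisfies $r(x)=[D_X]$, where $D_X$ is the twisted Dirac operator of $X$.
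\end{pro}
\begin{proof}
Recall the construction from \cite[Section 4.2]{T2}. The pair is the product of the Dirac operator of $\widetilde{M}$ with an operator on $\F^+\otimes\F^-\otimes S$, formed with all Fourier modes. The group $\Omega T_0$ acts on $\F^+$. Up to sign, the operator is $\partial$ on $\F^-\otimes S$, with $\lambda_n=\sqrt{2n}$. By (F3), the first $N$ modes give the Dirac operator of $\C^N$ coupled to the $\tau$-twisted line bundle. Keeping $\F^\pm$ and $S$ for the remaining modes, we have
$$\mathcal{H}=\F^+\otimes L^2(X,S_X)\otimes(\F^-\otimes S),\qquad\mathcal{D}=1\otimes(D_X\otimes1+1\otimes\partial),$$
where $S_X$ is the twisted spinor bundle. We let $\Cq(\M)$ act on the first two factors. The statement follows, because $\partial$ has compact resolvent and index $1$.
\end{proof}

Let $c_X$ be a cut-off function for $H$, and put $c=c_X\otimes P\in\Cq(\M)$. Let $G_n\subseteq LT$ be the product of $H$ with the first $n$ modes of $U$. We give each of these modes the measure $\pi^{-1}d^2z$.

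\begin{lem}\label{cutoff}
In the strict topologies,
$$\lim_n\int_{G_n}g(c)\,dg=1,\qquad[c]:=\lim_n\int_{G_n}c^{1/2}u_gc^{1/2}\,dg=[c_X]\otimes P\otimes P.$$
\end{lem}
\begin{proof}
For a single mode, $\pi^{-1}\int W^+(z)PW^+(z)^*d^2z=1$ and $\pi^{-1}\int e^{-|z|^2/2}W^-(z)\,d^2z=P$. Also $PW^+(z)P=e^{-|z|^2/2}P$. Let $P_{\leq n}$ and $P_{>n}$ be the projections onto the vectors which are in the vacuum in the indicated modes. The two integrals are $1\otimes P_{>n}$ and $[c_X]\otimes P\otimes P_{\leq n}$. Finally, $P_{>n}\to1$ and $P_{\leq n}\to P$ strongly.
\end{proof}

This proves Theorem \ref{main} $(2)$.

\subsection{The homomorphism $j^{LT}_\tau$}

Let $B$ be tame, and let $(E,F)$ be a cycle for $KK^\tau_{LT}(\Cq(\M),B)$ with nondegenerate left action. Then $E=\F^+\otimes E_0$, and $U$ acts by $W^+\otimes w$, where $w$ is an untwisted action on $E_0$. We call the cycle {\bf tame} if, for some small norm, $w$ extends continuously to $V$ and $v\mapsto w_vFw_v^{-1}$ is norm continuous. The cycle of Proposition \ref{x} is tame.

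Put $F_0=\ip{\xi_0}{F\xi_0}$. Since $F$ commutes with $C_0(X)\otimes\K(\F^+)$ modulo compact operators, $F-1\otimes F_0$ is locally compact. So for a tame cycle $y$, the pair $y_0=(E_0,F_0)$ is an $H^\tau\times V$-equivariant Kasparov module, and it represents $r(y)$.

Let $\Th_\M$ be the Morita equivalence from $LT\ltimes\Cq(\M)$ to $H\ltimes C_0(X)$.

\begin{thm}\label{twisted descent}
Put $j^{LT}_\tau(y)=\Th_\M\otimes j^H_\tau(r(y))\otimes\Th_B^{-1}$. These are the only homomorphisms which satisfy $j^{LT}_\tau(y\otimes y')=j^{LT}_\tau(y)\otimes j^{LT}(y')$ and are given by $(E\otimes_B(LT\ltimes_\tau B),F\otimes1)$ on tame cycles. The classes $j^{LT}_\tau(x)$ and $[c]$ coincide with those of \cite{T2}.
\end{thm}
\begin{proof}
The product formula is clear. For a tame cycle, Proposition \ref{cycles} gives
$$E\otimes_B(\K\otimes B^+)\cong\F^+\otimes\K\otimes E_0^+,$$
where $U$ acts by $W^+\otimes W^-\otimes1$. Hence, after descent for $H$, the covariant pair integrates to a left action of $LT\ltimes\Cq(\M)$. Since $\pi(\K(E_0))\K$ consists of compact operators, replacing $F$ by $1\otimes F_0$ is still a locally compact perturbation. So we get a Kasparov module which is Morita equivalent to $j^H_\tau(y_0^+)$. As $V$ acts trivially on $C_0(X)$, Theorem \ref{Thom} gives $y_0^+\otimes d_B^+=r(y)$. Thus this module represents $j^{LT}_\tau(y)$.

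If $U$ acts trivially on $B$, then by \eqref{r} every class has a tame representative $(\F^+\otimes E_0,1\otimes F_0)$ with $w=1$. Uniqueness follows as in \eqref{zigzag}.

We turn to the comparison. Both our crossed product and that of \cite{T2} are tensor products of $(T\times\Pi_T)\ltimes C_0(\widetilde{M})$ with the compact operators on an infinite-dimensional separable Hilbert space. We identify the two Hilbert spaces by a unitary, whose choice does not matter in $KK$-theory. Both classes $[c]$ are exterior products of the Mishchenko line bundle of $\widetilde{M}$ with a rank one projection. Both classes $j^{LT}_\tau(x)$ are exterior products of $j_\tau^{T\times\Pi_T}[D_{\widetilde{M}}]$ with an element of $KK(\K,\K)=\mathbb{Z}$. This integer is found by pairing with a rank one projection. The pairing is computed in \cite[Section 4.5]{T2} for Takata's class. For ours, Proposition \ref{x} reduces it to the pairing for the group $\C^N$, computed in \cite[Section 3.3]{T2}. In both cases the result is the index of $\partial$, which is $1$.
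\end{proof}

Together with Theorem \ref{descent}, this proves Theorem \ref{main} $(3)$.

\subsection{The assembly map and the analytic index}

By Lemma \ref{cutoff}, $[c]\otimes\Th_\M=[c_X]$. Hence
\begin{equation}\label{square}
\mu^{LT}_\tau(y)\otimes\Th_B=\mu^H_\tau(r(y)),
\end{equation}
where $\mu^H_\tau=[c_X]\otimes j^H_\tau$. We use two known results on the right hand side.

\begin{fact}\label{facts}
$(1)$ (\cite{BCH}, \cite{Kas16}.) Every class in $KK^\tau_H(C_0(X),\C)$ has a nondegenerate representative $(K,F_K)$ with $F_K$ invariant and properly supported. For any such representative, the image under $\mu^H_\tau$ is given by $F_K$ on the completion $\mathcal{E}$ of $C_c(X)K$ for the $(H\ltimes_\tau\C)$-valued inner product $g\mapsto\ip{s_1}{gs_2}$.

$(2)$ (\cite{HK}.) For a second countable amenable locally compact group, the Baum--Connes assembly map is bijective for all separable coefficient algebras.
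\end{fact}

In $(1)$, $\mathcal{E}$ is a Hilbert module over $\bigoplus_j\K(\mathcal{V}_j^*)$, so it has the form $\bigoplus_j\K(\mathcal{V}_j^*,K_j)$. Its tensor product with the regular representation is $K$, so $K=\bigoplus_j\mathcal{V}_j\otimes K_j$. Thus $F_K$ is Fredholm on each multiplicity space $K_j$, and $\mu^H_\tau$ lists the indices.

\begin{dfn}
Let $F$ be an odd invariant operator on a positive energy representation $\bigoplus_j(\mathcal{V}_j\otimes\F^+)\otimes K_j$. Suppose that it induces Fredholm operators $F_j$ on the $K_j$. Its {\bf analytic index} is $(\ind F_j)_j\in\mathbb{Z}^{|k|}=K_0(LT\ltimes_\tau\C)$.
\end{dfn}

For $(\mathcal{H},\mathcal{D})$ this is the analytic index of \cite[Section 4.5]{T2}. The next theorem applies to $F=\chi(\mathcal{D})$, where $\chi$ is a normalizing function with compactly supported Fourier transform.

\begin{thm}\label{index}
Let $y=(E,F)$ be a tame cycle for $KK^\tau_{LT}(\Cq(\M),\C)$. Suppose that $F$ commutes with $LT^\tau$ and is properly supported over $X$. Then $E$ has positive energy, the analytic index of $F$ is defined, and it equals $\mu^{LT}_\tau(y)$. Every class has such a representative.
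\end{thm}
\begin{proof}
Put $K=E_0^+$. It is a Hilbert module over $\C^+=\C$, whose elements are operators $Y:\F^+\to\F^+\otimes E_0$. Let $\Theta$ be the second quantization of $-1$. It fixes $\xi_0$, and $\Theta W^+(z)\Theta=W^+(-z)$. Condition (ii) of Definition \ref{deformation} says that $\Theta Y\Theta$ intertwines $W^+$ with $W^+\otimes w$. Hence
$$\F^+\otimes K\to E,\qquad\xi\otimes Y\mapsto\Theta Y\Theta\xi$$
is an isometry which commutes with $LT^\tau$ and $C_0(X)$. It is onto, because $\overline{KK^*}=\K(E_0)^+$ acts nondegenerately on $E$. So $E$ has positive energy.

By tameness and invariance, $F'=\Theta F\Theta$ satisfies conditions (i) and (ii). Under the above isometry, $F$ becomes $1\otimes F_K$, where $F_KY=F'Y$. For $f\in C_0(X)$, the operator $(F'-Q^+(F_0))f$ also satisfies (i) and (ii). Its vacuum coefficient $(F_0-\nu*F_0)f$ is compact. So it belongs to $\K(E_0)^+=\K(K)$, and the same holds with $f$ on the left. Thus $(K,F_K)$ is a locally compact perturbation of $y_0^+$, which represents $r(y)$ by Theorem \ref{Thom}. The operator $F_K$ is invariant and properly supported. Fact \ref{facts} $(1)$ and \eqref{square} give the equality of the two indices.

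For the last statement, represent the image of a given class under $r$ as in Fact \ref{facts} $(1)$, and take the tensor product with $\F^+$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Part $(4)$ is Theorem \ref{index}. For $\M=L\mathfrak{t}^*$ we have $X=\mathfrak{t}\times\C^N$. The nilpotent group $H^\tau$ acts on this Euclidean space properly and cocompactly by translations. So $X$ is its universal proper space, and
$$KK_{H^\tau,*}(C_0(X),B)\to K_*(H^\tau\ltimes B)$$
is bijective by Fact \ref{facts} $(2)$. Projection onto level one for the central circle exhibits $\mu^H_\tau$ as a direct summand of this map. So $\mu^H_\tau$ is bijective. Now $(5)$ follows from \eqref{r}, \eqref{square} and the invertibility of $\Th_B$.
\end{proof}

\section{Beyond tame actions}

We need the algebra $\mathcal{A}(V)$ of Higson, Kasparov and Trout. We forget its grading.

\begin{fact}[\cite{HKT}, \cite{HK}; see also \cite{GWY}]\label{HKT}
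For a separable real Hilbert space $V$, the algebra $\CC(V):=C_0(\R)\otimes\mathcal{A}(V)$ is separable, nuclear and $KK$-equivalent to $\C$. The group $V$ acts on it continuously by translations. It is an equivariant $C_0(V\times[0,\infty))$-algebra. Here $V\times[0,\infty)$ has a second countable locally compact topology for which the projection to $V$ is weakly continuous.
\end{fact}

\subsection{Two obstructions}

We take $N=0$ in this section.

\begin{proof}[Proof of Theorem \ref{optimal} $(1)$]
Let $V$ be the completion for the given norm, and let $B=\CC(V)$, with trivial $H$-action. By Fact \ref{HKT} and Proposition \ref{restriction}, $B$ is $KK_{LT}$-equivalent to $\C$. Suppose that $B$ has a covariant representation on $\F^-\otimes K\neq0$. We show that the norm is small.

A unit vector $\psi=\xi_0\otimes\eta$ has a spectral measure on $V\times[0,\infty)$. Let $\sigma$ be its image in $V$. Since $\|W^-(z)\psi-\psi\|\leq|z|$, covariance gives
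$$|\sigma(I+z)-\sigma(I)|\leq2|z|$$
for Borel sets $I$ and $z\in\hf$, where $|z|=\|z\|_{1/2}$.

Let $(\ell_j)$ be an orthonormal basis of $V^*$, let $z_j\in\hf$ be any vectors with $|z_j|=1$, and put $\delta=1/256$. Consider $I_j=\{v\mid|\ell_j(v)|<\delta|\ell_j(z_j)|\}$. The eight sets $I_j+2l\delta z_j$, $0\leq l\leq7$, are disjoint, so one of them has measure at most $1/8$. Hence $\sigma(I_j)\leq1/8+28\delta\leq1/4$. Choose $R$ with $\sigma(\|v\|\leq R)\geq1/2$. Then
$$R^2\geq\int_{\|v\|\leq R}\sum_j\ell_j(v)^2\,d\sigma\geq\frac{\delta^2}{4}\sum_j\ell_j(z_j)^2 .$$
The supremum of the last sum over all choices of the $z_j$ is $\sum_n(\|e_n\|^2+\|ie_n\|^2)$. So the norm is small.

Thus, for a norm which is not small, the universal property forces $LT\ltimes_\tau B=0$. On the other hand, each of $(1)$, $(3)$ and $(5)$ of Theorem \ref{main} would give $K_0(LT\ltimes_\tau B)\cong\mathbb{Z}^{|k|}$.
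\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal} $(2)$]
The unitaries $u_n=W^+(e_n)$ on $\mathcal{H}$ commute with $\mathcal{D}$. Both $u_n$ and $u_n^*$ converge weakly to the scalar $e^{-1/2}$, as one sees on monomials. For $a\in A$, the operator $a(1+\mathcal{D}^2)^{-1}$ is compact, and $(1+\mathcal{D}^2)^{-1}$ has dense range. Hence $au_n$ and $au_n^*$ converge strongly to $e^{-1/2}a$.

Let $a$ be self-adjoint and central. It commutes with $u_nau_n^*\in A$. For $\psi\in\mathcal{H}$,
$$\|a\,u_nau_n^*\psi\|\to e^{-1}\|a^2\psi\|,\qquad\|u_nau_n^*\,a\psi\|=\|au_n^*a\psi\|\to e^{-1/2}\|a^2\psi\| .$$
The two sequences are equal, so $a^2\psi=0$. Hence $a=0$.
\end{proof}

\subsection{Descent without the energy condition}

For a finite-dimensional vector group, the group algebra consists of functions on the dual space. The crossed product is then a deformation of the tensor product of the coefficient algebra with this function algebra. We imitate this description.

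Fix $m$, and forget the complex structure of $U$. The real inner product $\ip{\cdot}{\cdot}$ of $U_{m+1}$ identifies $U_m$ with the dual of $U_{m+2}$. Put $\CC=\CC(U_m)$, and let $\beta$ be the translation action. For $g\in U_{m+2}$, the character $\chi_g=e^{-2i\ip{g}{\cdot}}$ is a central unitary multiplier of $\CC$.

We apply Section 3 to $\h=U_{m+1}\otimes_\R\C$ and $V=U_m\otimes_\R\C$, with the normalized sines and cosines as a basis. Condition \eqref{small} holds because $\sum n^{-2}<\infty$. For a separable $LT_m$-algebra $(A,\alpha)$, let $v+iv'\in V$ act on $A\otimes\CC$ by $\alpha_v\otimes\beta_{v'}$, and put
$$LT\ltimes^mA:=H\ltimes(A\otimes\CC)^+.$$
The following is the precise form of Theorem \ref{optimal} $(3)$.

\begin{thm}
$(1)$ There are nondegenerate embeddings $\iota$ of $A$ and $\iota'$ of $\CC$ into the multipliers of $(A\otimes\CC)^+$, with $(A\otimes\CC)^+=\overline{\iota(A)\iota'(\CC)}$. The unitaries $u_g=\iota'(\chi_g)$ satisfy $u_g\iota(a)u_g^*=\iota(\alpha_g(a))$ for all $g\in U$.

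$(2)$ $LT\ltimes^mA$ is $KK$-equivalent to $H\ltimes A$.

$(3)$ There are unique homomorphisms $KK_{LT}(A,B)\to KK(LT\ltimes^mA,LT\ltimes^mB)$ which respect products and send every $LT_m$-equivariant cycle $(E,F)$ to $(E\otimes_B(LT\ltimes^mB),F\otimes1)$.
\end{thm}
\begin{proof}
$(1)$ We regard $A\otimes1$ and $1\otimes\CC$ as invariant subspaces of the tensor product of the unitizations. The commuting operators $q_n=(\an_n+\an_n^*)/2$ identify $\F^+$ with $L^2(\nu')$, for a Gaussian measure $\nu'$ on $U_m$. Conjugation by $W^+(z)$ replaces $q$ by $q-{\rm Re}\,z$. Let $\iota(a)$ be multiplication by $\alpha_{-q}(a)\otimes1$. It belongs to $(A\otimes1)^+$, and $\ve\iota(a)=(\nu'*a)\otimes1$. The closed invariant space $\iota(A)$ contains $\nu*\iota(a)=Q^+\ve\iota(a)$. So $\iota(A)=(A\otimes1)^+$ by Lemmas \ref{density} and \ref{correspondence}.

Using $p_n=(\an_n-\an_n^*)/2i$ and $\beta$, we get $\iota'(\CC)=(1\otimes\CC)^+$ in the same way. Lemma \ref{duality} gives
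$$(A\otimes\CC)^+=\overline{\iota(A)\iota'(\CC)}=\overline{\iota'(\CC)\iota(A)}.$$
Moreover $\iota'(\chi_g)=e^{-2i\ip{g}{p}}\otimes\chi_g=W^+(g)\otimes\chi_g$. Covariance follows from (ii), extended from $\hf$ by continuity.

$(2)$ Combine Theorem \ref{Thom} for $A\otimes\CC$ with Fact \ref{HKT}, and apply descent for $H$.

$(3)$ Apply Proposition \ref{cycles} to $(E\otimes\CC,F\otimes1)$. By $(1)$ for $\K(E\oplus B)$,
$$(E\otimes\CC)^+=\overline{\iota(E)\iota'(\CC)}\cong E\otimes_B(B\otimes\CC)^+,$$
and $F\otimes1$ on the right corresponds to $\iota(F)$. The coefficients of $\iota(F)-Q^+(F\otimes1)$ are integrals of operators $(v(F)-F)\otimes1$. So this difference is locally compact, as in Proposition \ref{cycles}. The proof of Theorem \ref{descent} now applies, with the equivalence of $(2)$ in place of $\Th$.
\end{proof}

\end{document}
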